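\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}

\title{Near-Optimal Pairwise Reachability Oracles and\\ Sparser Preservers under Multiple Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reachability between $p$ prescribed vertex pairs of an $n$-vertex directed graph in which a constant number $k$ of edges may fail. Chakraborty, Chatterjee and Choudhary [ICALP'22] showed that for $k=2$ the optimal size of an oracle is $n\sqrt p$, up to the word size. We determine the optimal size for every even $k$, up to a factor $n^\eps$, with polylogarithmic query time. Let
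\[
\Phi_a=\min\big\{np,\ n^{2a/(a+1)}p^{1/(a+1)}\big\},\qquad\text{so that }\Phi_1=n\sqrt p .
\]
Our results are as follows.
\begin{itemize}
\item For every even $k$ and every $\eps>0$ there is an oracle of size $O(n^\eps\Phi_{k/2})$ with polylogarithmic query time. For every $p\le n^2$, any oracle needs $\Phi_{k/2}/n^{o(1)}$ bits.
\item For every $k$ there is a single-source oracle of size $O(n^{1+\eps})$ with polylogarithmic query time. Such oracles were known for $k\le2$.
\item There is a pairwise preserver with $\Ot(\Phi_{(k+1)/2})$ edges, and $\Phi_{\lfloor k/2\rfloor}/n^{o(1)}$ edges can be necessary when $k\ge 2$. The previous bounds were $\Ot(\Phi_k)$ and $\Omega(\Phi_1)$. For $k=2$ the upper bound drops from $O(n^{4/3}p^{1/3})$ to $\Ot(n^{6/5}p^{2/5})$.
\item For $p\le n^{1/6}$, a dual fault-tolerant preserver can require $\Omega(np)$ edges. Thus preservers can be polynomially larger than oracles.
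\end{itemize}
\end{abstract}

\section{Introduction}

The links of a network fail from time to time, usually only a few at once. A fault-tolerant structure is computed in advance and stays useful whichever links are down. We consider two such structures for reachability in a directed graph $G=(V,E)$ with $n$ vertices and a set $\PP$ of $p$ demand pairs: oracles, which answer queries, and preservers, which are sparse subgraphs. Both were studied by Chakraborty, Chatterjee and Choudhary~\cite{CCC22}, whose terminology we use.

Throughout, $k$ and $\eps>0$ are constants, and a \emph{failure set} is a set of at most $k$ edges. Hidden constants, and the powers of $\log n$ hidden by $\Ot$, may depend on $k$ and $\eps$. Upper bounds on oracle size are in words, and all our structures can be built in expected polynomial time.\footnote{The upper bounds extend to vertex failures by the usual splitting of each vertex into an edge.} For real $a\ge1$ put
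\[
\Phi_a=\Phi_a(n,p)=\min\big\{np,\ n^{2a/(a+1)}p^{1/(a+1)}\big\}.
\]
The first term is the minimum exactly when $p\le n^{1-1/a}$.

\subsection{Sensitivity Oracle}

\begin{definition}[FTRO]
A \emph{$k$-fault-tolerant reachability oracle} ($k$-FTRO) for $(G,\PP)$ is a data structure that, given $(s,t)\in\PP$ and a failure set $F$, decides whether $s$ reaches $t$ in $G\setminus F$.
\end{definition}

The main theorem of~\cite{CCC22} is a $2$-FTRO of size $O(n\sqrt p)$ with constant query time, accompanied by a lower bound of $\Omega(n\sqrt p)$ bits. For $k\ge3$, fast queries were available with $\Ot(np)$ space~\cite{ACP26} or $\Ot(n^2)$ space~\cite{BS19}, and we know of no lower bound with a larger exponent than $n\sqrt p$. We show that $n\sqrt p$ is the first member of a sequence of optimal bounds, one for each even $k$.

\begin{theorem}[Upper Bound on $k$-FTRO]\label{thm:oracle}
Let $k\ge1$ and $h=\lceil k/2\rceil$. Every $(G,\PP)$ has a $k$-FTRO of size $O(n^\eps\Phi_h)$ with query time $\Ot(1)$. It also has one of size $\Ot(\Phi_h)$ with query time $\Ot(n)$.
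\end{theorem}

\begin{theorem}[Lower Bound on $k$-FTRO and $k$-FTRS]\label{thm:lb}
Let $k\ge2$ and $h=\lfloor k/2\rfloor$. For all $n$ and $1\le p\le n^2$, any $k$-FTRO, whatever its query time, uses $\Phi_h/2^{O(\sqrt{\log n})}$ bits on some instance with $n$ vertices and $p$ pairs. The same lower bound holds for the number of edges of a $k$-FTRS (Definition~\ref{def:ftrs}). The instances are acyclic.
\end{theorem}

For example, the optimal size for four failures is $\min\{np,n^{4/3}p^{1/3}\}\cdot n^{\pm o(1)}$.

The oracle of~\cite{CCC22} relies on Choudhary's linear-size single-source oracle for two failures~\cite{Cho16}. For $k\ge3$ we are not aware of an earlier single-source oracle with $n^{2-\Omega(1)}$ space and $o(n)$ query time. We construct one.

\begin{theorem}[Single-Source $k$-FTRO]\label{thm:ss}
For every $G$ and $s\in V$ there is a $k$-FTRO for $\{s\}\times V$ of size $O(n^{1+\eps})$ with query time $\Ot(1)$.
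\end{theorem}

\subsection{Reachability Preservers}

\begin{definition}[FTRS]\label{def:ftrs}
A subgraph $H$ of $G$ is a \emph{$k$-fault-tolerant reachability subgraph} ($k$-FTRS) for $\PP$ if, for every $(s,t)\in\PP$ and every failure set $F$, $s$ reaches $t$ in $H\setminus F$ whenever it does so in $G\setminus F$.
\end{definition}

Baswana, Choudhary and Roditty~\cite{BCR16} give the bound $O(np)$. Together with it, the results of~\cite{CCC22} give $\Ot(\Phi_k)$ edges in general, $O(\Phi_2)$ edges for $k=2$, and a lower bound of $\Omega(\Phi_1)$ for $k\ge2$. We roughly halve the index in the upper bound.

\begin{theorem}[Upper Bound on $k$-FTRS]\label{thm:ftrs}
For $k\ge1$, every $(G,\PP)$ has a $k$-FTRS with $\Ot(\Phi_{(k+1)/2})$ edges. For odd $k$ no logarithmic factor is needed. In particular, $\Ot(n^{6/5}p^{2/5})$ edges suffice for $k=2$.
\end{theorem}

It was asked in~\cite{CCC22} whether the gap between the sizes of $2$-FTROs and $2$-FTRSs can be closed. It cannot.

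\begin{theorem}[Lower Bound on $2$-FTRS and $3$-FTRO]\label{thm:lb2}
For $p\le n^{1/6}$ there are acyclic instances on which every $2$-FTRS has $\Omega(np)$ edges. In the same range, any $3$-FTRO uses $\Omega(np)$ bits on some instance.
\end{theorem}

Table~\ref{tab} summarizes the bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Problem} & \textbf{Previous} & \textbf{New}\\ \hline
$k$-FTRO, even $k\ge4$, query time $\Ot(1)$ & $\Ot(\min\{np,n^2\})$, \ $\Omega(\Phi_1)$ & $O(n^\eps\Phi_{k/2})$, \ $\Phi_{k/2}/n^{o(1)}$\\ \hline
Single source, $k\ge3$, query time $\Ot(1)$ & $\Ot(n^2)$ & $O(n^{1+\eps})$\\ \hline
$k$-FTRS, $k\ge2$ & $\Ot(\Phi_k)$, \ $\Omega(\Phi_1)$ & $\Ot(\Phi_{(k+1)/2})$, \ $\Phi_{\lfloor k/2\rfloor}/n^{o(1)}$\\ \hline
$2$-FTRS, $p\le n^{1/6}$ & $O(np)$, \ $\Omega(n\sqrt p)$ & $\Theta(np)$\\ \hline
\end{tabular}
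\caption{Sizes of oracles and preservers. In each pair the upper bound comes first.}\label{tab}
\end{table}

\subsection{Related Work}

Pairwise fault-tolerant preservers were introduced by Chakraborty and Choudhary~\cite{CC20}, who treated one failure and proved the first superlinear lower bound for two. The recent thesis~\cite{Cha26} still reports $O(n^{4/3}p^{1/3})$ for two failures. Even without failures the extremal size of a preserver is unknown~\cite{AB18,BHT23}.

Ahi et al.~\cite{ACP26} obtained a near-linear $k$-FTRO for a single pair from the flow augmentation of Kim et al.~\cite{KKPW22}. Anand, Saranurak and Wang~\cite{ASW26} obtained an $n^{1+o(1)}$-size oracle that tests in $n^{o(1)}$ time whether $G\setminus F$ is strongly connected. That is the result closest to Theorem~\ref{thm:ss}. It detects whether some vertex is cut off, whereas we must decide this for a queried vertex. Hoppenworth, Saranurak and Wang~\cite{HSW25} found near-linear fault-tolerant preservers of strongly connected components. Like them, we analyze edge-minimal preservers using the anti-isolation lemma, and we use terminal sets that small cuts cannot split evenly.

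\subsection{Technical Overview}

\paragraph*{Failures act on one side only.}
Call a vertex \emph{live} if it lies on an $s$--$t$ walk in $G\setminus F$. As in~\cite{CCC22}, we choose about $n/\ell$ \emph{hubs} and store single-source and single-sink structures for them. This handles every query with more than $\ell$ live vertices, provided we can find a live hub. Branching on the failed edges costs a factor $\ell$ for each failure, which leads to $\Phi_k$. We show that a failed edge helps to select the surviving route either on the side of $s$ or on the side of $t$, and that edges which seem to do both can be ignored. One side therefore has at most $k/2$ relevant failures, and the cost falls to $\ell^{k/2}$ for each pair. Balancing $n^2/\ell$ against $p\ell^{k/2}$ gives $\Phi_{k/2}$.

\paragraph*{Single-source oracle.}
Suppose the strongly connected components are small. We group them into $b$ blocks in topological order, jump over blocks without failures using a constant number of stored representatives, and recurse inside the other blocks. To make the components small we delete a set of terminals. These fall into $O(b)$ classes, and one single-target query for each class predicts which terminals are reachable, with at most $k$ false positives. Hence a vertex reached from $k+1$ predicted terminals is reachable, and only paths through at most $k+1$ terminals need to be examined.

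\paragraph*{Lower bounds.}
The lower bound of~\cite{CCC22} joins two paths by rungs, and two failures select one rung. We nest $k/2$ such paths on each side and let different pairs share them through a butterfly network. A Ruzsa--Szemer\'edi graph keeps the pairs from interfering with each other.

\subsection{Conclusion}

For even $k$, the exponent of the optimal oracle size is now known for every $p$. Several questions remain open. For odd $k\ge 3$, and for preservers, our bounds meet up to $n^{o(1)}$ when $p\le n^{1-1/\lfloor k/2\rfloor}$ or $p\le n^{1/6}$, but not in general. Our query time is polylogarithmic rather than constant, so for $k=2$ the oracle of~\cite{CCC22} remains preferable. We have not optimized the dependence on $k$ and $\eps$, which is large.

\section{Preliminaries and Tools}

We write $[r]=\{1,\dots,r\}$, and SCC stands for strongly connected component. We use static dictionaries of linear size with constant lookup time. There are only polynomially many failure sets, so they can be enumerated during preprocessing, and randomized constructions can be checked and repeated until they are correct. Each result below also applies to the reversed graph.

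\begin{theorem}[\cite{BCR16}]\label{thm:bcr}
Every digraph has a $k$-FTRS for $\{s\}\times V$ in which all in-degrees are at most $2^k$. It is computable in polynomial time.
\end{theorem}

\begin{lemma}[Anti-isolation~\cite{PW18,HSW25}]\label{lem:anti}
Let $v_1,\dots,v_r$ be vertices and $F_1,\dots,F_r$ failure sets. Suppose $s$ reaches $v_j$ in $G\setminus F_i$ if and only if $i=j$. Then $r\le2^k$.
\end{lemma}
\begin{proof}
Add a new vertex with an edge from each $v_i$. Every $k$-FTRS for the source $s$ contains all these edges. Apply Theorem~\ref{thm:bcr}.
\end{proof}

\begin{theorem}[Flow augmentation~\cite{KKPW22}]\label{thm:aug}
Given $G,s,t,k$, one can sample in polynomial time a set $A\subseteq V\times V$ with the following property. Each inclusion-minimal $(s,t)$-cut of at most $k$ edges is, with probability $2^{-O(k^4\log k)}$, a minimum $(s,t)$-cut of $G+A$. Here the edges of $G$ have capacity one and those of $A$ have infinite capacity.
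\end{theorem}

\begin{theorem}[\cite{ACP26}]\label{thm:pair}
For a single pair there is a $k$-FTRO of size $O(n\log n)$ with query time $O(\log n)$.
\end{theorem}

\section{The Structure of Failures for a Single Pair}\label{sec:pair}

Fix a pair $(s,t)$ with $s\ne t$, and a set $W\subseteq V$ of \emph{hubs}. For a failure set $F$, a vertex is \emph{live} if it lies on an $s$--$t$ walk in $G\setminus F$. We classify each failed edge $(x,y)\in F$ as follows, with all reachability taken in $G\setminus F$.
\begin{itemize}
\item It has \emph{source type} if $y$ reaches a hub that reaches $t$ but is not reachable from $s$.
\item It has \emph{sink type} if $x$ is reachable from a hub that is reachable from $s$ but does not reach $t$. We fix one such hub and call it a \emph{witness} of $F$.
\end{itemize}
So $F$ has at most $k$ witnesses, and none of them is live for $F$. Let $F^+$ be the set of edges that have source type only, and $F^-$ the set of edges that have sink type only. These sets are disjoint, so
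\begin{equation}\label{eq:half}
\min\{|F^+|,|F^-|\}\le\lfloor k/2\rfloor .
\end{equation}
Reversing the graph and exchanging $s$ with $t$ exchanges $F^+$ with $F^-$. The next lemma shows that edges of both types can be ignored.

\begin{lemma}\label{lem:core}
There is a constant $N_k$ with the following property. For $i\in[N_k]$, let $F_i$ be a failure set, $u_i$ a hub that is live for $F_i$, and $S_i$ an $s$--$u_i$ path in $G\setminus F_i$. Then there are $i\ne j$ such that
\begin{enumerate}
\item[(a)] $u_j$ or a witness of $F_j$ is live for $F_i$, or
\item[(b)] $S_j$ contains an edge of $F_i^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (a) and (b) fail for all $i\ne j$. Write $i\to j$ if $u_j$ reaches $t$ in $G\setminus F_i$. In that case $u_j$ is not reachable from $s$ in $G\setminus F_i$, so $S_j$ meets $F_i$. The last edge $f_{ij}$ of $F_i$ on $S_j$ has source type. Since (b) fails, it also has sink type.

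Number the edges within each $F_i$, and color each pair $i<j$ with one of $2k+1$ colors. If $i\to j$, record this direction and the number of $f_{ij}$ in $F_i$. Otherwise, if $j\to i$, record that direction and the number of $f_{ji}$ in $F_j$. Otherwise use color $0$. By Ramsey's theorem, for large $N_k$ there is a monochromatic set of $r=4^k+2$ indices. Its color is not $0$, by Lemma~\ref{lem:anti} in the reversed graph. Renumber these indices as $1,\dots,r$, in reverse order if necessary. Then for all $i<j$ we have $i\to j$, and $f_{ij}=f_i=(x_i,y_i)$ depends only on $i$.

Let $i<j<r$. The edge $f_i$ lies on $S_j$, so $f_i\ne f_j$, and $s$ reaches $y_i$ in $G\setminus F_j$. If $f_j$ preceded $f_i$ on $S_r$, the part of $S_r$ after $f_i$ would avoid $F_j$, and $u_r$ would be live for $F_j$. Hence $f_j$ comes after $f_i$, and the part of $S_r$ starting at $x_j$ avoids $F_i$. As $u_r$ is not live for $F_i$, we get
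\begin{equation}\label{eq:later}
\text{$s$ does not reach $x_j$ in $G\setminus F_i$}\qquad(i<j<r).
\end{equation}

Let $W'$ be the set of the witnesses fixed for $f_1,\dots,f_{r-1}$. No vertex of $W'$ is live for any $F_i$. For $i,j<r$, we claim that $G\setminus F_i$ has a walk from $s$ through $W'$ to $x_j$ if and only if $j=i$. For $j=i$, use the witness of $f_i$. For $j>i$, use~\eqref{eq:later}. For $j<i$, the vertex $x_j$ lies on $S_i$ and so reaches $t$, and such a walk would make a vertex of $W'$ live.

Now take two copies of $G$, and add an edge from the first copy of each $w\in W'$ to its second copy. Fail $F_i$ in both copies. Among the second copies of $x_1,\dots,x_{r-1}$, only that of $x_i$ is reachable from the first copy of $s$. Lemma~\ref{lem:anti}, with $2k$ failures, gives $r-1\le4^k$, a contradiction.
\end{proof}

Our first application finds a live hub quickly.

\begin{lemma}\label{lem:select}
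Call $F$ \emph{covered} if $G\setminus F$ has a live hub within distance $\ell$ from $s$ and a live hub within distance $\ell$ to $t$. There is a data structure of size $\Ot(\ell^{\lfloor k/2\rfloor})$ that, given $F$, lists $O(\log n)$ hubs in $O(\log n)$ time. If $F$ is covered, one of the listed hubs is live.
\end{lemma}
\begin{proof}
By~\eqref{eq:half} and symmetry, it suffices to handle the family $\FF$ of covered sets with $|F^+|\le\lfloor k/2\rfloor$. For each $F\in\FF$ fix a live hub $u_F$ and an $s$--$u_F$ path $S_F$ in $G\setminus F$ with at most $\ell$ edges. Say that $F'$ \emph{dominates} $F$ if $u_{F'}$ or a witness of $F'$ is live for $F$, or if $S_{F'}$ meets $F^+$. Every set dominates itself.

By Lemma~\ref{lem:core} and Tur\'an's theorem, every nonempty subfamily of $\FF$ has a member that dominates at least a $1/(2N_k)$ fraction of it. Choosing such members greedily, we find in every subfamily a dominating set of size $O(\log n)$.

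For an edge set $K$, let $\FF_K=\{F\in\FF:K\subseteq F^+\}$. We generate \emph{keys}, starting with $K=\emptyset$. For a key $K$, take such a dominating set $\mathcal D_K\subseteq\FF_K$. For each $F'\in\mathcal D_K$, store $u_{F'}$ and the witnesses of $F'$ under $K$. For each edge $e$ of $S_{F'}$, make $K\cup\{e\}$ a key if $\FF_{K\cup\{e\}}\ne\emptyset$. Note that $e\notin K$, because $S_{F'}$ avoids $F'\supseteq K$. Keys have at most $\lfloor k/2\rfloor$ edges, so there are $O((\ell\log n)^{\lfloor k/2\rfloor})$ of them.

On query $F$, list the hubs stored under all subsets of $F$. Suppose $F\in\FF$, and let $K$ be a maximal key contained in $F^+$. Some $F'\in\mathcal D_K$ dominates $F$. By maximality $S_{F'}$ does not meet $F^+$, so a hub stored under $K$ is live for $F$.
\end{proof}

The other two applications concern failure sets with few live vertices. The random marking in the next proof is the one used for set-pair inequalities~\cite{Tuz87}.

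\begin{lemma}\label{lem:count}
Let $F_1,\dots,F_r$ be failure sets, each with at most $\ell$ live vertices. Suppose $w_1,\dots,w_r$ are vertices such that $w_j$ is live for $F_i$ if and only if $i=j$. Then $r=O(\ell^{\lfloor k/2\rfloor})$. Consequently, $O(\ell^{\lfloor k/2\rfloor+1})$ vertices in total are live for failure sets with at most $\ell$ live vertices.
\end{lemma}
\begin{proof}
Take $W=\{w_1,\dots,w_r\}$ and $u_i=w_i$. Let $S_i$ be an $s$--$w_i$ path in $G\setminus F_i$. All its vertices are live, so it has fewer than $\ell$ edges. By~\eqref{eq:half} and symmetry, assume that $|F_i^+|\le\lfloor k/2\rfloor$ for at least $r/2$ indices.

Alternative (a) of Lemma~\ref{lem:core} holds for $i\neq j$ only when $w_i$ is a witness of $F_j$. For each $j$ this involves at most $k$ indices $i$. So among our indices there is a set $I$ of at least $r/(4k+2)$ within which (a) never holds.

Mark each edge independently with probability $1/(\ell+1)$. Keep $i\in I$ if all of $F_i^+$ is marked and no edge of $S_i$ is. This has probability $\Omega(\ell^{-\lfloor k/2\rfloor})$. Neither (a) nor (b) holds among the kept indices, so fewer than $N_k$ are kept. Taking expectations gives the bound on $r$.

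For the last statement, cover the union of the live sets in question by a minimal subfamily. Each member has a vertex lying in no other member, so the first statement bounds the number of members.
\end{proof}

\begin{lemma}\label{lem:small}
Let $k=2h\ge2$. There is a set $Z$ of $O(\ell^h\log n)$ edges such that, for every failure set $F$ with at least one and at most $\ell$ live vertices, either $F\subseteq Z$ or $Z\setminus F$ contains an $s$--$t$ path.
\end{lemma}
\begin{proof}
Let $G'$ be the subgraph given by Theorem~\ref{thm:bcr}. For $F$ as in the statement, let $E_F$ be the set of edges on $s$--$t$ walks in $G'\setminus F$. It contains an $s$--$t$ path, and $|E_F|\le2^k\ell$. Say that an edge set $Y$ \emph{handles} $F$ if $F\subseteq Y$ or $E_F\subseteq Y$. This property is kept when $Y$ grows.

Consider any sequence $F_1,\dots,F_{M+1}$ of such failure sets. Call $i$ \emph{bad} if $Y_i=\bigcup_{j\ne i}E_{F_j}$ does not handle $F_i$. Let $H$ be the graph formed by all the sets $E_{F_j}$. For bad $i$, choose $e_i\in E_{F_i}\setminus Y_i$. Since $F_i\not\subseteq Y_i$ and $F_i\cap E_{F_i}=\emptyset$, at most $k-1$ edges of $F_i$ lie in $H$.

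The edges on $s$--$t$ walks in $H\setminus F_i$ are exactly those of $E_{F_i}$. So for bad $i$ and $j$, the edge $e_j$ is one of them if and only if $i=j$. Subdivide every edge of $H$, and apply Lemma~\ref{lem:count} to the midpoints of the $e_i$, with $k-1=2h-1$ failures and $O(\ell)$ live vertices. It shows that at most $C\ell^{h-1}$ indices are bad, for a constant $C$.

Start with $Z=\emptyset$ and let $M=\lceil2C\ell^{h-1}\rceil$. Draw the $F_i$ independently and uniformly from the failure sets that $Z$ does not yet handle. By symmetry, $M+1$ is bad with probability at most $1/2$. So, in expectation, $E_{F_1}\cup\dots\cup E_{F_M}$ handles at least half of these sets. Add to $Z$ a union that handles at least a third of them. It has $O(\ell^h)$ edges, and after $O(\log n)$ rounds every set is handled.
\end{proof}

Given $Z$, we define an \emph{auxiliary graph} $A_Z$, as in~\cite{CCC22}. It consists of $s$, $t$, the edges of $Z$, and an \emph{auxiliary edge} $(x,y)$ for any two of these vertices and endpoints such that $x$ reaches $y$ in $G\setminus Z$. The edges of $Z$ may be subdivided to avoid parallel edges. The graph $A_Z$ has $O(|Z|+1)$ vertices. For $F\subseteq Z$, $s$ reaches $t$ in $G\setminus F$ if and only if it does so in $A_Z\setminus F$.

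\section{Single-Source Reachability Oracle}\label{sec:ss}

In this section we prove Theorem~\ref{thm:ss}. Here \emph{reachable} means reachable from $s$ after the failures. All graphs that arise have $n^{O(1)}$ vertices.

A \emph{region} is a set $R\subseteq V\setminus\{s\}$ that no edge leaves. An \emph{entry edge} goes from outside $R$ into $R$. A \emph{local oracle} for $R$ receives a vertex $x\in R$ and the edges of $F$ whose heads lie in $R$, and decides whether $x$ is reachable. It may \emph{probe} the tail of any entry edge, at unit cost, to learn whether that vertex is reachable. The rest of the graph is available only during preprocessing.

\subsection{A local oracle for one target}

\begin{lemma}\label{lem:target}
Let $R$ be a region, and let $m$ be $|R|$ plus the number of edges with head in $R$. For each fixed $x\in R$, there is a local oracle for $x$ alone of size $\Ot(m)$ with query time $\Ot(1)$.
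\end{lemma}
\begin{proof}
Given $F$, call an entry edge \emph{useful} if it is not in $F$ and its head reaches $x$ in $G[R]\setminus F$. Call it \emph{active} if its tail is reachable. Then $x$ is reachable if and only if some entry edge is both useful and active. We construct $\Ot(1)$ lists of entry edges so that, whenever $x$ is reachable, the first useful edge of some list is active.

To sample a list, choose $i\in\{0,\dots,\lceil\log_2m\rceil\}$ uniformly. Obtain $G_1$ from $G$ by keeping each entry edge with probability $2^{-i}$. Apply Theorem~\ref{thm:aug} to $G_1,s,x$ with parameter $k+1$. If the maximum flow in $G_1+A$ has value between $1$ and $k+1$, decompose it into paths, choose one of them uniformly, and list the entry edges along it in order. Otherwise output the empty list.

Fix $F$ for which $x$ is reachable. With probability $\Omega(1/\log n)$, exactly one useful active edge $e$ is kept. Then $F\cup\{e\}$ is an $(s,x)$-cut of $G_1$ and $F$ is not, so some minimal cut $C\subseteq F\cup\{e\}$ contains $e$. With constant probability, $C$ is a minimum cut of $G_1+A$ and the chosen path passes through $e$. This path then contains no other edge of $C$. So the head of any earlier edge in the list is reachable in $(G_1+A)\setminus C$. If that edge were useful, $x$ would be reachable there as well. Hence $e$ is the first useful edge of the list. By a union bound over $F$, $O(\log^2n)$ lists suffice.

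For a list $e_1,\dots,e_q$, add to $G[R]$ a new path $a_1,\dots,a_q$. Add an edge from $a_j$ to the head of $e_j$, which fails when $e_j$ does. Store the oracle of Theorem~\ref{thm:pair} for $(a_1,x)$ with $k+1$ failures. By also failing $(a_j,a_{j+1})$, we test whether one of $e_1,\dots,e_j$ is useful. Binary search thus finds the first useful edge. A query does this for every list, probes the tails of the edges found, and answers yes if one of them is reachable.
\end{proof}

\subsection{Terminals}

The exchange step in the next proof is of the kind used to build expander hierarchies~\cite{LPS25,HSW25}.

\begin{lemma}\label{lem:terminals}
Let $R$ be a region with $|R|\ge b\ge1$. Call a set \emph{small} if it has at most $|R|/b$ vertices. There is a set $T\subseteq R$ of \emph{terminals}, partitioned into $O(b)$ \emph{classes}, such that:
\begin{enumerate}
\item[(a)] every SCC of $G[R\setminus T]$ is small;
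\item[(b)] for every failure set, the union $T^+$ of the classes that contain a reachable vertex has at most $k$ unreachable vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
A failure set $F$ divides any $X\subseteq R$ into two \emph{sides}, the reachable and the unreachable vertices. A strongly connected subgraph on vertices of $X$ lies within one side if it contains no head of an edge of $F$.

\emph{Step 1.} Start with the single \emph{part} $R$ and with $T_0=\emptyset$. While some $F$ divides a part into two sides neither of which is small, replace the part by these sides and add to $T_0$ the heads of $F$ that lie in $R$. At the end there are at most $b$ parts, and $|T_0|\le kb$. Every SCC of $G[R\setminus T_0]$ lies in one part. For every $F$, each part has a small side.

\emph{Step 2.} We maintain $T_1\subseteq R\setminus T_0$ so that all SCCs of $G[R\setminus(T_0\cup T_1)]$ are small, starting with $T_1=R\setminus T_0$. Let $M_F$ be the union of all small sides of parts under $F$. If $|T_1\cap M_F|>k$ for some $F$, remove $M_F$ from $T_1$, and then add the heads of $F$ that lie in $R\setminus T_0$. This decreases $|T_1|$. Each new SCC lies in one side of one part. If that side is small, so is the SCC. Otherwise the SCC avoids the old $T_1$, and again it is small. When the process ends,
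\begin{equation}\label{eq:few}
|T_1\cap M_F|\le k\qquad\text{for every failure set }F.
\end{equation}
Put $T=T_0\cup T_1$. This gives (a).

\emph{Step 3.} For a part $X$ let $Y=T_1\cap X$. Consider the failure sets that leave at most $k$ vertices of $Y$ reachable, and let $Y_0$ be the union of these reachable subsets of $Y$. In a minimal subfamily with the same union, each member has a private vertex. So Lemma~\ref{lem:anti} gives $|Y_0|\le k2^k$. The classes are the sets $Y\setminus Y_0$, together with the single vertices of $T_0$ and of all the sets $Y_0$. There are $O(b)$ classes.

Suppose that $Y\setminus Y_0$ contains a reachable vertex. Then more than $k$ vertices of $Y$ are reachable. By~\eqref{eq:few} the reachable side of $X$ is not small, so the unreachable side is. Thus all unreachable vertices of $T^+$ lie in $T_1\cap M_F$, and (b) follows from~\eqref{eq:few}.
\end{proof}

\subsection{The recursive construction}

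\begin{lemma}\label{lem:rec}
For all constants $j,k\ge1$ and every $b\ge2$, each region with $|R|\le b^j$ has a local oracle for $k$ failures of size $\Ot(b|R|)$ with query time $\Ot(1)$.
\end{lemma}
\begin{proof}
We use induction on $j$, for all $k$ at once. By Theorem~\ref{thm:bcr}, we may assume that all in-degrees are at most $2^k$. Failed edges that were removed by this sparsification are ignored. If $|R|\le b$, apply Lemma~\ref{lem:target} to every $x\in R$. This covers $j=1$.

Otherwise take $T$ from Lemma~\ref{lem:terminals}. For each class $Y$ add a \emph{class vertex} $v_Y$ with an edge from every vertex of $Y$. Store the oracle of Lemma~\ref{lem:target} for the target $v_Y$ in the region $R\cup\{v_Y\}$. As in color coding~\cite{AYZ95}, choose $O(\log n)$ colorings $\gamma:T\to[k+1]$ so that any $k+1$ terminals receive distinct colors under one of them. Random colorings have this property with high probability.

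\paragraph*{Layered graphs.}
For each coloring $\gamma$ and color $c$, form $G_{\gamma,c}$ from $G$ and the class vertices by adding the new region $R'=R\times\{0,\dots,k\}$ and the following edges.
\begin{enumerate}
\item For each edge $(u,v)$ of $G[R]$ with $v\notin T$, the edges from $(u,i)$ to $(v,i)$.
\item For each edge $(u,v)$ of $G[R]$ with $v\in T$, the edges from $(u,i)$ to $(v,i+1)$ for $i<k$.
\item For each entry edge $(u,v)$ of $R$, an edge from $u$ to $(v,0)$.
\item For each class $Y$ and each $z\in Y$ with $\gamma(z)=c$, an edge from $v_Y$ to $(z,0)$.
\end{enumerate}
When an edge of $G$ fails, its copies in items 1--3 fail too. This makes at most $k'=k(k+2)$ failures. We claim that $x\in R$ is reachable in $G$ if and only if
\begin{equation}\label{eq:test}
\text{for some $\gamma$ and every $c$, some copy $(x,i)$ is reachable in $G_{\gamma,c}$.}
\end{equation}

Suppose that~\eqref{eq:test} holds. If one of the paths enters $R'$ by an edge of item 3, then $x$ is reachable. Otherwise, for each of the $k+1$ colors, a terminal of $T^+$ with that color reaches $x$ in $G\setminus F$. By Lemma~\ref{lem:terminals}(b), one of these terminals is reachable, and hence so is $x$.

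Conversely, take a simple $s$--$x$ path in $G\setminus F$. If it contains at most $k$ terminals, it lifts to every $G_{\gamma,c}$ through an edge of item 3. Otherwise choose $\gamma$ that gives its last $k+1$ terminals distinct colors. Their class vertices are reachable. The subpath starting at the terminal of color $c$ meets at most $k$ further terminals, so it lifts to $G_{\gamma,c}$. This proves the claim.

\paragraph*{Blocks.}
It remains to decide reachability of the vertices of $R'$ in one graph $G_{\gamma,c}$. A cycle in $R'$ stays in one layer and contains no terminal. So all SCCs of $R'$ have at most $|R|/b$ vertices. Pack them greedily, in topological order, into blocks $B_1,\dots,B_r$ of at most $|R|/b\le b^{j-1}$ vertices each. Then $r=O(b)$. Let $B_0$ be the set of vertices outside $R'$. No edge goes from a block to an earlier one. We store the following.
\begin{enumerate}
\item For each $i\ge1$, a local oracle for $k'$ failures for the region $B_i$ of the graph induced by $B_0\cup\dots\cup B_i$. It exists by induction.
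\item For each $y\in B_i$ and $0\le a<i$, a set $N^*(y,a)$ defined as follows. Let $N(y,a)$ be the set of vertices of $B_0\cup\dots\cup B_a$ that have a path to $y$ whose other vertices all lie in $B_{a+1}\cup\dots\cup B_i$. Let $N^*(y,a)$ be a minimal subset that, under any set of at most $k'$ failures, contains a reachable vertex whenever $N(y,a)$ does.
\end{enumerate}
By minimality, each vertex of $N^*(y,a)$ is its only reachable vertex under some failure set. Lemma~\ref{lem:anti} gives $|N^*(y,a)|\le2^{k'}$.

Call $B_i$, $i\geq 1$, \emph{damaged} if it contains the head of a failed edge. We decide whether $y\in B_i$ is reachable by the following recursion.
\begin{itemize}
\item If $B_i$ is damaged, run its local oracle and answer the probes recursively. They lie in earlier blocks.
\item If $i\ge1$ and $B_i$ is not damaged, let $B_a$ be the last damaged block before it, or let $a=0$ if there is none. No failed edge has its head in $B_{a+1}\cup\dots\cup B_i$. So $y$ is reachable if and only if some vertex of $N^*(y,a)$ is, and we test these vertices recursively.
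\item If $i=0$, then $y$ has an edge into $R'$. Either $y$ is a class vertex, for which we have stored an oracle, or $y$ is the tail of an entry edge of $R$, which we may probe.
\end{itemize}

\paragraph*{Query time and size.}
At most $k'$ blocks are damaged, and every two steps of the recursion pass one of them or reach $B_0$. So the recursion has constant depth and $\Ot(1)$ branching, and~\eqref{eq:test} is evaluated in $\Ot(1)$ time. The oracles for the class vertices take $\Ot(b|R|)$ space. In each of the $O(\log n)$ layered graphs, the sets $N^*$ take $O(b|R|)$ space and the block oracles take $\sum_i\Ot(b|B_i|)=\Ot(b|R|)$ space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Delete the edges entering $s$. Apply Lemma~\ref{lem:rec} to $R=V\setminus\{s\}$ with $b=\lceil n^{\eps/2}\rceil$ and $j=\lceil2/\eps\rceil$. The only vertex that can be probed is $s$, which is always reachable.
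\end{proof}

\section{$k$-Fault-tolerant Pairwise Reachability Oracle}

We now prove Theorem~\ref{thm:oracle}. We may assume that $k=2h$, since an oracle for $k+1$ failures also serves for $k$. If $\Phi_h=np$, we use Theorem~\ref{thm:pair} for every pair. Otherwise let $\ell=\lceil(n^2/p)^{1/(h+1)}\rceil$.

\medskip\noindent\textbf{Procedure to construct a $k$-FTRO for $(G,\PP)$:}
\begin{enumerate}
\item For each $(s,t)\in\PP$ and each $F$ with more than $\ell$ live vertices, take the $\ell$ live vertices nearest from $s$ and the $\ell$ live vertices nearest to $t$ in $G\setminus F$. Compute greedily a set $W$ of $O((n/\ell)\log n)$ hubs that meets all these polynomially many sets.
\item For each hub, store the oracles of Theorem~\ref{thm:ss}, with $\eps/2$ in place of $\eps$, in $G$ and in its reverse.
\item For each pair, store the structure of Lemma~\ref{lem:select} and the set $Z$ of Lemma~\ref{lem:small}. Also store the oracles of Theorem~\ref{thm:pair} for the graph formed by $Z$ and for $A_Z$.
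\end{enumerate}
\noindent\textbf{Query Algorithm $(F,(s,t))$:} Answer yes if one of the following holds, and no otherwise.
\begin{enumerate}
\item One of the hubs listed by Lemma~\ref{lem:select} is live.
\item $s$ reaches $t$ in $Z\setminus F$.
\item $F\subseteq Z$, and $s$ reaches $t$ in $A_Z\setminus F$.
\end{enumerate}

\paragraph*{Correctness.}
Each condition implies that $s$ reaches $t$ in $G\setminus F$. Conversely, suppose that it does. A shortest path from $s$ to a live vertex, or from a live vertex to $t$, consists of live vertices. So if there are more than $\ell$ live vertices, $F$ is covered by the choice of $W$, and condition 1 holds. Otherwise Lemma~\ref{lem:small} gives condition 2 or 3.

\paragraph*{Size and query time.}
The size is $\Ot(n^{2+\eps/2}/\ell+p\ell^h)=O(n^\eps\Phi_h)$. A query makes $O(\log n)$ calls to stored oracles, so it takes $\Ot(1)$ time. For the second statement of the theorem, store in step 2 the subgraphs of Theorem~\ref{thm:bcr} instead. The size becomes $\Ot(\Phi_h)$, and each listed hub is tested by two graph searches in $O(n)$ time. \qed

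\section{$k$-Fault-tolerant Pairwise Reachability Preserver}

In this section we prove Theorem~\ref{thm:ftrs}. Let $h=\lfloor k/2\rfloor$. Delete edges of $G$ as long as it remains a $k$-FTRS. Let $H$ be the resulting graph and $m\ge 1$ its number of edges. Theorem~\ref{thm:bcr} gives $m\le2^knp$.

Call an edge $e=(x,y)$ \emph{critical from $w$} if, for some failure set $F$, $w$ reaches $y$ in $H\setminus F$ but not in $H\setminus(F\cup\{e\})$. Define \emph{critical to $w$} in the reversed graph. By Theorem~\ref{thm:bcr}:
\begin{equation}\label{eq:crit}
\begin{gathered}
\text{at most $2^k$ edges entering any vertex are critical from $w$, and}\\
\text{at most $2^k$ edges leaving any vertex are critical to $w$.}
\end{gathered}
\end{equation}

\subsection{A bound for every $k$}

By minimality, each edge $e$ of $H$ can be assigned a pair $(s,t)\in\PP$ and a failure set $F_e$ such that $s$ reaches $t$ in $H\setminus F_e$, but only through $e$. Let $\Lambda_e$ be the set of live vertices in $H\setminus F_e$. If $w\in\Lambda_e$, then either all $s$--$w$ paths or all $w$--$t$ paths of $H\setminus F_e$ use $e$. So $e$ is critical to $w$ or from $w$, and~\eqref{eq:crit} gives $\sum_e|\Lambda_e|\le2^{k+1}n^2$.

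Let $\ell=\lceil2^{k+2}n^2/m\rceil=\Theta(n^2/m)$, and call $e$ \emph{light} if $|\Lambda_e|\le\ell$. At least $m/2$ edges are light. By Lemma~\ref{lem:count}, the light edges assigned to a pair $(s,t)$ have $O(\ell^{h+1})$ distinct heads. They are all critical from $s$, so there are $O(\ell^{h+1})$ of them. Therefore $m=O(p(n^2/m)^{h+1})$, which gives $m=O(\Phi_{h+1})$. This proves the theorem for odd $k$.

\subsection{A sharper bound for even $k$}

The next lemma is a fault-tolerant version of the $O(n+(nN)^{2/3})$ bound of Abboud and Bodwin~\cite{AB18} for $N$ pairs. A vertex of a path is \emph{before} its edge $e$ if it is the tail of $e$ or earlier, and \emph{after} $e$ otherwise.

\begin{lemma}\label{lem:paths}
Consider $N$ simple paths in $H$ and $M$ distinct edges, each \emph{owned} by one of the paths through it. Suppose each owned edge $e$ has a failure set $F_e$ disjoint from its path, such that every walk from a vertex before $e$ on that path to a vertex after $e$ meets $F_e\cup\{e\}$. Then $M=O(N+(nN)^{2/3}+nN^{1/3})$.
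\end{lemma}
\begin{proof}
Assume $M\ge N$, and put $d=M/n$ and $L=\lceil M/N\rceil$. Cut the paths into at most $2N$ paths that own at most $L$ edges each. An owned edge is critical from each vertex before it and critical to each vertex after it.

A \emph{segment} is a subpath whose first and last edges, possibly equal, are owned by that path. There are at most $ML$ segments. By~\eqref{eq:crit}, at most $2^k$ segments have a given start and end. For a path $P$ and a vertex $y$, let $c(P,y)$ count the pairs $(g,\sigma)$ in which $g$ is owned by $P$ and $\sigma$ is a segment from the tail of $g$ to $y$. Let $\Sigma=\sum_{P,y}c(P,y)$.

At most $M/4$ owned edges have a tail that is left by fewer than $d/4$ owned edges. At most $2NL/16\le M/4$ owned edges are the first edge of fewer than $L/16$ segments. Counting the segments that start with the remaining edges gives $\Sigma\ge MLd/128$.

The sum $\sum c(P,y)^2$ counts tuples $(g,\sigma,g',\sigma')$ with common $P$ and $y$. At most $2^k\Sigma$ of them have $g=g'$. For the others, assume that $g$ precedes $g'$, and let $x,x'$ be their tails. Fix $\sigma$ and let $e$ be its first edge. The walk that follows $P$ from $x$ to $x'$ and then $\sigma'$ to $y$ contains one of the at most $k+1$ edges $f\in F_e\cup\{e\}$. Fix $f$, and apply~\eqref{eq:crit} in each of two cases.
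\begin{itemize}
\item Suppose $f$ is on $P$ between $x$ and $x'$. Then $g$ is critical to the head of $f$. There are at most $2^k$ choices for $g$, then $L$ for $g'$, and then $2^k$ for $\sigma'$.
\item Suppose $f$ is on $\sigma'$. The last edge of $\sigma'$ enters $y$ and is critical from the tail of $f$, so it has at most $2^k$ choices. There are then at most $L$ choices for $\sigma'$, which determines $x'$. Finally, $g$ is critical to $x'$, so it has at most $2^k$ choices, and it determines $g'$.
\end{itemize}
By the Cauchy--Schwarz inequality,
\[
\frac{\Sigma^2}{2Nn}\le\sum_{P,y}c(P,y)^2=O(\Sigma+ML^2).
\]
So either $\Sigma=O(Nn)$, which gives $M^3=O(n^2N^2)$, or $\Sigma^2=O(NnML^2)$, which gives $M^3=O(n^3N)$.
\end{proof}

Let $k=2h$. For each pair, apply Lemma~\ref{lem:small} in $H$ to get $Z$, and sparsify $A_Z$ by Theorem~\ref{thm:bcr}. Realize each remaining auxiliary edge by a simple path in $H\setminus Z$. Over all pairs, the number of these paths and of edges in the sets $Z$ is at most some $N=O(p\ell^h\log n)$.

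Let $e$ be a light edge that is not in the set $Z$ of its pair. Then $Z\setminus F_e$ has no $s$--$t$ path, so $F_e\subseteq Z$. Let $X$ be the set of vertices reachable from $s$ in $H\setminus(F_e\cup\{e\})$. The sparsified $A_Z$ has an $s$--$t$ path that avoids $F_e$, and some step of this path leaves $X$. That step must be an auxiliary edge. Its realizing path avoids $F_e$ and therefore contains $e$. The vertices before $e$ on it lie in $X$, and those after $e$ do not. We let this path own $e$. Lemma~\ref{lem:paths} now gives
\[
m=O\big(N+(nN)^{2/3}+nN^{1/3}\big).
\]

We claim that $m=O(p\ell^{h+1/2}\log n)$. If $m\le n^{4/3}$, then $\ell\ge n^{2/3}$ and $m\le2^knp\le2^kp\ell^{3/2}$. If $m>n^{4/3}$, the displayed bound forces $N=\Omega(n)$, so its last term can be dropped. Then $m=O(N+Nn/\sqrt m)=O(N\sqrt\ell)$, as claimed. Substituting $\ell=\Theta(n^2/m)$ gives $m=\Ot(\Phi_{h+1/2})$. This completes the proof of Theorem~\ref{thm:ftrs}. \qed

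\section{Lower Bounds for Pairwise FTRO and FTRS}

A \emph{strand} is a directed path on new vertices. We may use fewer than $n$ vertices or $p$ pairs, since adding isolated vertices and further pairs preserves a lower bound.

\subsection{A lower bound for $2h$ failures}

We prove Theorem~\ref{thm:lb}. For $h=1$ the construction is that of~\cite{CCC22}. Nested strands also appear in Parter's lower bound for fault-tolerant BFS structures~\cite{Par15}, and the rungs below follow Ruzsa and Szemer\'edi~\cite{RS78}.

Let $g=h-1$, and let $q,r\ge1$ and $N\ge q$ be integers. By Behrend's theorem~\cite{Beh46}, there is a set $D=\{a_1,\dots,a_\mu\}\subseteq\{0,\dots,\lceil q/2\rceil-1\}$ with no nontrivial three-term arithmetic progression and with $\mu\ge q/2^{O(\sqrt{\log q})}$. Viewing $D$ as a subset of $\mathbb Z_q$, we have
\begin{equation}\label{eq:ap}
a,a'\in D\ \text{ and }\ 2a'-a\in D\quad\Longrightarrow\quad a=a'.
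\end{equation}

\paragraph*{Construction.}
For $i\in[r]$, $j\in[h]$ and $u\in\mathbb Z_q^g$, create strands $P(i,j,u)$ and $Q(i,j,u)$ of \emph{level} $j$. They have $\mu$ vertices if $j<h$, and $N$ vertices if $j=h$. Let $\mathbf e_j$ denote the $j$-th unit vector. Add the following edges, for all values of the indices.
\begin{enumerate}
\item For $j<h$, from the $\beta$-th vertex of $P(i,j,u)$ to the first vertex of $P(i,j+1,u+a_\beta\mathbf e_j)$.
\item For $j<h$, from the last vertex of $Q(i,j+1,u+2a_\beta\mathbf e_j)$ to the $\beta$-th vertex of $Q(i,j,u)$.
\item A \emph{rung} from the $\beta$-th vertex of $P(i,h,x)$ to the $\beta$-th vertex of $Q(i',h,y)$ whenever $y-x\in D^g$.
\end{enumerate}
For $i,i'\in[r]$ and $c\in\mathbb Z_q^g$, pair the first vertex of $P(i,1,c)$ with the last vertex of $Q(i',1,c)$. The graph is acyclic. It has at most $2hrq^gN$ vertices, $r^2q^g$ pairs, and $r^2q^g\mu^gN$ rungs.

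\paragraph*{Every rung can be selected.}
Fix a pair $(s,t)$ with parameters $i,i',c$. For $\alpha\in[\mu]^g\times[N]$, write $a_\alpha=(a_{\alpha_1},\dots,a_{\alpha_g})$. The paths from $s$ to level $h$ of the $P$-strands are indexed by these $\alpha$. Path $\alpha$ leaves its strand of level $j<h$ at position $\alpha_j$, and ends at position $\alpha_h$ of $P(i,h,c+a_\alpha)$. Similarly, the paths from level $h$ of the $Q$-strands to $t$ are indexed by vectors $\alpha'$. Path $\alpha'$ starts at position $\alpha'_h$ of $Q(i',h,c+2a_{\alpha'})$, and enters its strand of level $j<h$ at position $\alpha'_j$.

By~\eqref{eq:ap}, a rung joins these two paths if and only if $\alpha=\alpha'$. So there is exactly one $s$--$t$ path for each $\alpha$. Every rung lies on such a path for some pair: take $a_\alpha=y-x$ and $c=x-a_\alpha$.

Fix $\alpha$. On each $P$-strand that path $\alpha$ visits, fail the strand edge leaving position $\alpha_j$, where $j$ is the level. On each $Q$-strand that it visits, fail the strand edge entering position $\alpha_j$. Omit any of these edges that do not exist. There are at most $2h\le k$ failures, and path $\alpha$ survives.

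Let $\alpha'$ differ from $\alpha$, first in coordinate $j$. The two paths use the same strands of level $j$. Path $\alpha'$ meets the failure on the $P$-strand if $\alpha_j'>\alpha_j$, and the failure on the $Q$-strand if $\alpha'_j<\alpha_j$. So path $\alpha$ is the only survivor, and every $k$-FTRS contains every rung.

Now keep an arbitrary subset of the rungs. The query just described reveals whether the rung of path $\alpha$ was kept. Different subsets therefore need different oracles, and some oracle uses a number of bits at least proportional to the number of rungs.

\paragraph*{Parameters.}
Let $\nu=n/(2h)$. Reducing $p$ by a constant factor if necessary, assume $p\le\nu^2$. Put
\[
q=\Big\lfloor\min\big\{p^{1/g},\,(\nu^2/p)^{1/(h+1)}\big\}\Big\rfloor,\qquad
r=\Big\lfloor\sqrt{p/q^g}\Big\rfloor,\qquad
N=\Big\lfloor\frac{\nu}{rq^g}\Big\rfloor,
\]
with $q=1$ if $g=0$. Then $r\ge1$. Also $N\ge q$, because $\nu/(rq^g)\ge\nu/\sqrt{pq^g}\ge q$. There are at most $n$ vertices and at most $p$ pairs. The number of rungs is
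\[
\Omega(\nu r\mu^g)=\Omega\big(n\sqrt{pq^g}\big)\cdot(\mu/q)^g=\Phi_h/2^{O(\sqrt{\log n})}.
\]
This proves Theorem~\ref{thm:lb}. \qed

\subsection{A tight bound for two failures and few pairs}

We prove Theorem~\ref{thm:lb2}. We use layered paths whose directions are in convex position, as in~\cite{Hes03,CE06}, and attach strands to them in the spirit of~\cite{CC20,CCC22}. Convexity lets a single pair select all the paths of one direction.

Reducing $p$ by a constant factor, assume $20p^6\le n$. Let $w=\lfloor n/(20p^3)\rfloor\ge p^3$. Take layers $0,\dots,p$, each a copy of the integer grid $[0,2p^2)\times[0,2w)$, and let $\Gamma$ be the integer grid $[0,p^2)\times[0,w)$. For $a\in[p]$ put $v_a=(a,a^2)$. For each $z\in\Gamma$ and $a\in[p]$, add the path that visits $z+jv_a$ in layer $j$, for $j=0,\dots,p$. An edge determines $a$ and $z$. So these paths are edge-disjoint, and they have $p^4w=\Omega(np)$ edges in total.

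For each $a$, define $\phi_a(x,y)=2ax-y$. Then $\phi_a(v_b)=a^2-(a-b)^2$. List $\Gamma$ as $z_1,z_2,\dots$ in nondecreasing order of $\phi_a$. Create two strands $P_a$ and $Q_a$ with $|\Gamma|$ vertices each. Add an edge from the $i$-th vertex of $P_a$ to $z_i$ in layer $0$, and an edge from $z_i+pv_a$ in layer $p$ to the $i$-th vertex of $Q_a$. The $a$-th pair consists of the first vertex of $P_a$ and the last vertex of $Q_a$. There are at most $10p^3w\le n/2$ vertices.

Fail the strand edge leaving position $i$ of $P_a$ and the strand edge entering position $i$ of $Q_a$, if they exist. A surviving path for the $a$-th pair crosses the layers from some $z_{i'}$ with $i'\le i$ to some $z_{i''}+pv_a$ with $i''\ge i$. Along it, $\phi_a$ increases by at least $pa^2$. Each of the $p$ steps increases $\phi_a$ by at most $a^2$, with equality only for the step $v_a$. So all steps equal $v_a$, and $i'=i''=i$. Thus the path of $z_i$ and $a$ is the only surviving route, and every $2$-FTRS contains all the edges between layers.

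For the oracle bound we use a bypass gadget from~\cite{CCC22}. Give each layer vertex $y$ a twin $y'$ with an edge $(y',y)$. For an arbitrary subset of the edges $(x,y)$ between layers, add the edge $(x,y')$. Fail $(x,y)$ together with the two strand edges that select its path. The pair stays connected if and only if $(x,y')$ was added. A $3$-FTRO thus determines the subset, so it needs $\Omega(np)$ bits. \qed

\begin{thebibliography}{99}\small
\bibitem{AB18} A. Abboud and G. Bodwin. Reachability preservers: New extremal bounds and approximation algorithms. SODA 2018.
\bibitem{ACP26} M. Ahi, K. Choudhary, S. Pande, Pushpraj and L. Saggi. Maximum-flow and minimum-cut sensitivity oracles for directed graphs. ITCS 2026.
\bibitem{AYZ95} N. Alon, R. Yuster and U. Zwick. Color-coding. J. ACM 42, 1995.
\bibitem{ASW26} A. Anand, T. Saranurak and B. Wang. Strong connectivity oracle for multiple failures via rooted flow-augmentation. arXiv:2611.10191, 2026.
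\bibitem{BCR16} S. Baswana, K. Choudhary and L. Roditty. Fault tolerant subgraph for single source reachability: Generic and optimal. STOC 2016.
\bibitem{Beh46} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. Proc. Natl. Acad. Sci. USA 32, 1946.
\bibitem{BHT23} G. Bodwin, G. Hoppenworth and O. Trabelsi. Bridge girth: A unifying notion in network design. FOCS 2023.
\bibitem{BS19} J. van den Brand and T. Saranurak. Sensitive distance and reachability oracles for large batch updates. FOCS 2019.
\bibitem{CCC22} D. Chakraborty, K. Chatterjee and K. Choudhary. Pairwise reachability oracles and preservers under failures. ICALP 2022. arXiv:2110.11613.
\bibitem{CC20} D. Chakraborty and K. Choudhary. New extremal bounds for reachability and strong-connectivity preservers under failures. ICALP 2020.
\bibitem{Cha26} K. Chatterjee. Creating robust and fair graph structures for connectivity and clustering. PhD thesis, National University of Singapore. arXiv:2605.20897, 2026.
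\bibitem{Cho16} K. Choudhary. An optimal dual fault tolerant reachability oracle. ICALP 2016.
\bibitem{CE06} D. Coppersmith and M. Elkin. Sparse sourcewise and pairwise distance preservers. SIAM J. Discrete Math. 20, 2006.
\bibitem{Hes03} W. Hesse. Directed graphs requiring large numbers of shortcuts. SODA 2003.
\bibitem{HSW25} G. Hoppenworth, T. Saranurak and B. Wang. Near-optimal fault-tolerant strong connectivity preservers. arXiv:2510.02562, 2025.
\bibitem{KKPW22} E. J. Kim, S. Kratsch, M. Pilipczuk and M. Wahlstr\"om. Directed flow-augmentation. STOC 2022.
\bibitem{LPS25} Y. Long, S. Pettie and T. Saranurak. Connectivity labeling schemes for edge and vertex faults via expander hierarchies. SODA 2025.
\bibitem{Par15} M. Parter. Dual failure resilient BFS structure. PODC 2015.
\bibitem{PW18} M. Pilipczuk and M. Wahlstr\"om. Directed multicut is W[1]-hard, even for four terminal pairs. ACM Trans. Comput. Theory 10, 2018.
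\bibitem{RS78} I. Z. Ruzsa and E. Szemer\'edi. Triple systems with no six points carrying three triangles. Colloq. Math. Soc. J\'anos Bolyai 18, 1978.
\bibitem{Tuz87} Z. Tuza. Inequalities for two set systems with prescribed intersections. Graphs Combin. 3, 1987.
\end{thebibliography}

\end{document}
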